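\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts,hyperref,indentfirst}

\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[theorem]

\begin{document}
\title[Confined subgroups of $F$ by counting]{Confined subgroups of Thompson's group $F$ by counting conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short elementary proof of Chaudkhari's characterisation of confined subgroups of Thompson's group $F$. It consists of one commutator computation, a count over an explicit finite set of conjugates, and a greedy subdivision of the unit segment. No general theorem on confined subgroups is used. We also include direct proofs of the applications to orbital graphs and wobbling groups.
\end{abstract}
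\maketitle

\section{Introduction}
Thompson's group $F$ has a wealth of subgroups, but few normal ones: every nontrivial normal subgroup contains the commutator subgroup $F'$. Confined subgroups generalise nontrivial normal subgroups. They are the subgroups all of whose conjugates meet one fixed finite set of nontrivial elements. Chaudkhari \cite{Ch} proved that the confined subgroups of $F$ are exactly those lying between the germ stabilizer in $F'$ and the stabilizer in $F$ of a finite subset of $[0,1]$. He deduced that $F$ is not a subgroup of the wobbling group of any graph of uniformly subexponential growth.

The proof in \cite{Ch} rests on a theorem of Matte Bon \cite{MB} on minimal proximal actions, which builds on work of Le Boudec and Matte Bon \cite{LBMB1} and on B.~H.~Neumann's lemma on coverings by cosets \cite{Neu}. That theorem places inside a confined subgroup $H$ the derived subgroup of a finite index subgroup of some rigid stabilizer. Simplicity of $F'$ removes the finite index, and a fragmentation property gives a largest open set $V$ such that $H$ contains all elements supported in $V$. One then bounds the number of components of $V$, and applies Matte Bon's theorem again to show that $V$ is dense. The later commutator lemma for confined subgroups \cite{LBMB2} can take the place of Matte Bon's theorem. The main work then lies in the proof of that lemma, which elaborates the method of \cite{LBMB1} and also passes through subgroups of finite index.

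In this article we prove the characterisation directly from two textbook facts: the description of $F'$ and its transitivity on tuples of dyadic rationals. We need neither Neumann's lemma, nor subgroups of finite index, nor simplicity of $F'$, nor fragmentation. If there are many disjoint intervals each supporting an element outside $H$, we write down finitely many conjugates of a given finite set and show by counting that one of them misses $H$. So a confined subgroup admits only boundedly many such intervals, and the theorem follows by cutting $[0,1]$ from left to right.

Several ingredients are borrowed. The double commutator trick goes back to Higman \cite{Hig}. Conjugating a confining set by elements supported in disjoint displaced sets, and comparing conjugates of the same element, is the method of \cite{LBMB1,MB,LBMB2}; the three disjoint sets $h^{-1}(U),U,h(U)$ appear in \cite{LBMB2}. Proportions of conjugates lying in a subgroup are counted in work on invariant random subgroups, see for instance \cite{BT}. The easy implication, the use of transitivity to position a confining set, and the scheme of Section 4 are taken from \cite{Ch}. The last step of our proof is the classical greedy procedure for piercing a family of intervals, usually attributed to Gallai. The new ingredient, as far as we know, is the explicit family of conjugating elements in Lemma \ref{lem:two}.

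\section{Preliminaries}
\subsection{Properties of Thompson's group $F$}
\begin{definition}
The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ that have finitely many breakpoints, all dyadic, and whose slopes are integer powers of $2$.
\end{definition}
We compose maps from right to left and write $[u,v]=uvu^{-1}v^{-1}$. The \textbf{support} of an element is the closure of the set of points it moves. Elements with disjoint supports commute. For an interval $I$, open or closed, $F(I)$ is the group of elements of $F$ with support contained in $I$; we abbreviate this to $F(a,b)$ or $F[a,b]$. By a \textbf{dyadic interval} we mean an interval $(a,b)$ with dyadic endpoints $0<a<b<1$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] $F'=F(0,1)$, and $F[a,b]'=F(a,b)$ for every dyadic interval $(a,b)$.
\item[(F2)] For every $n$, the group $F'$ acts transitively on strictly increasing $n$-tuples of dyadic rationals in $(0,1)$.
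\end{enumerate}
See \cite[Theorem 4.1 and Lemma 4.2]{CFP}. The second equality in (F1) is a copy of the first: by (F2) one may assume $[a,b]=[1/4,3/4]$, and $F[1/4,3/4]$ is conjugate to $F$ by an affine map.

An element $g\in F$ \textbf{displaces} an interval $U$ if $g(U)\cap U=\emptyset$. Since $g$ is increasing, $g(U)$ and $g^{-1}(U)$ then lie on opposite sides of $U$, so these three intervals are pairwise disjoint.

\subsection{Chabauty space}
The subgroups of a countable group $G$ form a closed subspace of $2^G$, called its Chabauty space. A subgroup $H$ is \textbf{confined by} $K\leq G$ if the trivial subgroup is not in the closure of the set of $K$-conjugates of $H$. Equivalently, there is a finite set $P\subset G\setminus\{1\}$, called \textbf{confining}, such that
$$kPk^{-1}\cap H\neq\emptyset\quad\text{for all }k\in K.$$
We say that $H$ is \textbf{confined} if it is confined by $G$.

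\subsection{Orbital graphs and wobbling groups}
These notions are needed only in Section 4. Suppose a group with a fixed finite generating set acts on a set containing a point $p$. The \textbf{orbital graph} of $p$ has the orbit of $p$ as its vertex set, with an edge from $q$ to $s(q)$ for each generator $s$.

For a connected graph $\Gamma$ of bounded degree, let $\bar b_\Gamma(n)$ be the largest number of vertices in a ball of radius $n$. The graph has \textbf{exponential uniform growth} if $\liminf \bar b_\Gamma(n)^{1/n}>1$, and \textbf{uniformly subexponential growth} if $\bar b_\Gamma(n)^{1/n}\to1$. Its \textbf{wobbling group} $W(\Gamma)$ consists of the permutations of the vertex set that move all vertices a uniformly bounded distance.

\section{Characterisation of confined subgroups}
For a finite set $S\subset[0,1]$, let $St_F(S)$ be its stabilizer in $F$, which fixes $S$ pointwise because $F$ preserves the order. The germ stabilizer $St^0_{F'}(S)$ consists of the elements of $F'$ that are the identity on a neighbourhood of $S$.

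\begin{theorem}[Chaudkhari \cite{Ch}]\label{thm:main}
A subgroup $H\leq F$ is confined by $F'$ if and only if
$$St^0_{F'}(S)\leq H\leq St_F(S)$$
for some finite set $S\subset[0,1]$. Moreover, $H$ is confined by $F'$ if and only if it is confined.
\end{theorem}

\begin{proof}
Suppose that $St^0_{F'}(S)\leq H$ with $S$ finite. Let $P$ consist of $|S|+1$ nontrivial elements of $F'$ with pairwise disjoint supports. For every $k\in F$ the set $kPk^{-1}$ has the same form, so one of its elements has support disjoint from $S$ and belongs to $H$. Thus $H$ is confined, and every confined subgroup is confined by $F'$.

It remains to find $S$ when $H$ is confined by $F'$, say with confining set $P=\{g_1,\dots,g_r\}\subset F\setminus\{1\}$. Call an open interval $I\subset(0,1)$ \textbf{bad} if $F(I)\not\leq H$. Since supports are compact, a bad interval $I$ contains the closure of a bad dyadic interval $(a,b)$. By (F1) we have $F(a,b)\leq F(I)'$, so there are $u,v\in F(I)$ with $[u,v]\notin H$.

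\begin{lemma}\label{lem:two}
Let $U\subset(0,1)$ be an open interval containing $N$ pairwise disjoint bad intervals. There are $t_1,\dots,t_N\in F(U)$ such that, for every $g\in F$ displacing $U$, we have $t_ngt_n^{-1}\in H$ for at most two values of $n$.
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_N$ be these intervals. Choose $u_j,v_j\in F(I_j)$ with $[u_j,v_j]\notin H$, and put
$$t_n=v_1\cdots v_{n-1}\,u_{n+1}\cdots u_N.$$
Suppose that three indices $l<m<n$ give conjugates of $g$ in $H$. Set
$$h=t_mgt_m^{-1},\qquad \alpha=t_lt_m^{-1},\qquad \beta=t_nt_m^{-1}.$$
The three conjugates are $\alpha h\alpha^{-1}$, $h$ and $\beta h\beta^{-1}$. Hence $H$ contains
$$\alpha\cdot(h\alpha^{-1}h^{-1})\qquad\text{and}\qquad\beta\cdot(h^{-1}\beta^{-1}h).$$
Here $\alpha,\beta$ are supported in $U$, and the factors in parentheses in $h(U)$ and $h^{-1}(U)$ respectively. As $t_m$ preserves $U$, the element $h$ displaces $U$, so these three intervals are disjoint. The commutator of the two displayed elements is therefore $[\alpha,\beta]$, and $[\alpha,\beta]\in H$.

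Now $t_l$ and $t_m$ agree on $I_j$ for $j>m$, while $t_n$ and $t_m$ agree on $I_j$ for $j<m$. So the supports of $\alpha$ and $\beta$ meet only inside $I_m$, where $\alpha$ acts as $u_m$ and $\beta$ as $v_m$. Thus $[\alpha,\beta]=[u_m,v_m]\notin H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
Every family of pairwise disjoint bad intervals has fewer than $r(2r+1)$ members.
\end{lemma}

\begin{proof}
Put $N=2r+1$ and suppose there are $rN$ pairwise disjoint bad intervals. Shrink them to bad dyadic intervals with disjoint closures and group them into $r$ consecutive blocks of $N$. The convex hulls $U_1<\dots<U_r$ of the blocks are dyadic intervals with disjoint closures.

We may assume that $g_i$ displaces $U_i$ for every $i$. Indeed, choose distinct points $p_i$ with $g_i(p_i)\neq p_i$, and renumber $P$ so that $p_1<\dots<p_r$. Small dyadic intervals $V_i\ni p_i$ have disjoint closures, and $g_i$ displaces $V_i$. By (F2) some $f\in F'$ maps each $V_i$ onto $U_i$, and we replace $P$ by the confining set $fPf^{-1}$.

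Let $t_{i,1},\dots,t_{i,N}\in F(U_i)$ be given by Lemma \ref{lem:two}, and consider the products
$$k=t_{1,n_1}\cdots t_{r,n_r}\in F',\qquad (n_1,\dots,n_r)\in\{1,\dots,N\}^r.$$
Fix $i$ and all $n_j$ with $j\neq i$. The factors commute, so $k=t_{i,n_i}k'$, where $k'$ is independent of $n_i$ and is the identity on $U_i$. Then $k'g_i(k')^{-1}$ displaces $U_i$, so by Lemma \ref{lem:two} at most two values of $n_i$ give $kg_ik^{-1}\in H$. Altogether, $kPk^{-1}$ meets $H$ for at most $2rN^{r-1}<N^r$ tuples. For any remaining tuple it misses $H$, which is impossible since $P$ is confining.
\end{proof}

We now construct $S$. Put $s_0=0$ and, as long as $s_j<1$, let
$$s_{j+1}=\max\{y\in[s_j,1]: F(s_j,y)\leq H\}.$$
The maximum exists because supports are compact. We have $s_{j+1}>s_j$: otherwise every interval $(s_j,y)$ with $y>s_j$ would be bad, hence would contain a bad interval $(y',y)$ with $y'>s_j$, and repeating this with $y'$ in place of $y$ would give infinitely many disjoint bad intervals. By maximality, the disjoint intervals $(s_0,s_2),(s_2,s_4),\dots$ are therefore bad. By Lemma \ref{lem:few} the sequence ends, with $s_d=1$ for some $d$. Put $S=\{s_0,\dots,s_d\}$.

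An element of $St^0_{F'}(S)$ is the product of its restrictions to the intervals $(s_j,s_{j+1})$, extended by the identity. No new breakpoints arise, so these restrictions lie in the groups $F(s_j,s_{j+1})\leq H$. Thus $St^0_{F'}(S)\leq H$.

Finally, $H$ fixes $s_0$. If it fixes $s_j$, where $j<d$, then for every $h\in H$
$$F(s_j,h(s_{j+1}))=hF(s_j,s_{j+1})h^{-1}\leq H,$$
so $h(s_{j+1})\leq s_{j+1}$. The same holds for $h^{-1}$, and so $h$ fixes $s_{j+1}$. By induction $H\leq St_F(S)$.
\end{proof}

\subsection*{Remark 1.} Once the theorem is proved, one sees as in \cite{Ch} that $S$ is small: it has at most $r-1$ points in $(0,1)$. Otherwise, take small dyadic intervals $U_1<\dots<U_r$ around $r$ of these points and position $P$ as in Lemma \ref{lem:few}. Every element of $P$ then moves a point of $S$, so $P$ misses $H$. The first paragraph of the proof shows that the bound is sharp.

\subsection*{Remark 2.} A nontrivial subgroup normalised by $F'$ has a confining set with $r=1$, so by Remark 1 it contains $F'$. Thus the simplicity of $F'$ is a consequence of the argument.

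\section{Growth of orbital graphs}
For completeness we derive the two applications given in \cite{Ch}. A standard ping-pong argument replaces the appeal made there to Savchuk's description \cite{Sav} of the orbital graphs of points of $(0,1)$.

\begin{theorem}[\cite{Ch}]\label{thm:growth}
For any action of $F$ on a set, the orbital graph of a point $p$ not fixed by $F'$ has exponential uniform growth.
\end{theorem}

\begin{proof}
Let $H$ be the stabilizer of $p$. If $H$ is confined, then by Theorem \ref{thm:main} it fixes some $x\in(0,1)$, since $S\subset\{0,1\}$ would give $F'\leq H$. If $H$ is not confined, take any $x\in(0,1)$.

Choose a dyadic interval $J\ni x$ and, by (F2), elements $f_0,f_1\in F$ mapping $J$ onto disjoint subintervals of $J$. Let $C$ bound their word lengths. The $2^n$ positive words of length $n$ in $f_0,f_1$ send $x$ to distinct points. Hence the quotients $w^{-1}w'$ of distinct such words form a finite set $Q_n$ of elements moving $x$.

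Some conjugate of $H$ misses $Q_n$: in the confined case $H$ itself does, and in the other case this holds by definition. That conjugate is the stabilizer of a point $q$ in the orbit of $p$, and the $2^n$ words send $q$ to distinct points. So the ball of radius $Cn$ about $q$ has at least $2^n$ vertices.
\end{proof}

\begin{corollary}[\cite{Ch}]
If $\Gamma$ has uniformly subexponential growth, then neither $F$ nor $F'$ embeds into $W(\Gamma)$.
\end{corollary}

\begin{proof}
Under a homomorphism $F\to W(\Gamma)$, the generators of $F$ move vertices by at most some integer $C$. A ball of radius $n$ in any orbital graph then has at most $\bar b_\Gamma(Cn)$ vertices, so $F'$ acts trivially by Theorem \ref{thm:growth}. Hence $F$ does not embed, and neither does $F'$, which contains $F[1/4,3/4]\cong F$.
\end{proof}

\section{Final remarks}
The construction of $S$ does not depend on piecewise linearity. Let $G$ be a group of increasing homeomorphisms of $[0,1]$ and let $A$ be a normal subgroup whose elements are supported in $(0,1)$. Assume that for every open interval $I$ the group $A(I)$ of elements of $A$ supported in $I$ is perfect. Assume also that any disjoint segments $K_1<\dots<K_r$ in $(0,1)$ can be mapped into any open intervals $V_1<\dots<V_r$, respectively, by an element of $A$. With these assumptions in place of (F1) and (F2), the same proof shows that a subgroup of $G$ confined by $A$ fixes points $0=s_0<\dots<s_d=1$ and contains every $A(s_j,s_{j+1})$.

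The argument does use the order on the interval. In particular, Lemma \ref{lem:two} needs $h(U)$ and $h^{-1}(U)$ to be disjoint, which fails for involutions. We have therefore not reproved the results of \cite{MB,LBMB2} on arbitrary Hausdorff spaces.

\begin{thebibliography}{9}

\bibitem{BT} F. Bencs, L. M. T\'oth. Invariant random subgroups of groups acting on rooted trees. arXiv:1801.05801.

\bibitem{CFP} J. W. Cannon, W. J. Floyd, W. R. Parry. Introductory notes on Richard Thompson's groups. Enseign. Math. (2) 42, no. 3--4, 215--256, 1996.

\bibitem{Ch} M. Chaudkhari. Confined subgroups of Thompson's group $F$ and its embeddings into wobbling groups. Groups Geom. Dyn. 15, no. 2, 491--501, 2021. arXiv:1809.05146.

\bibitem{Hig} G. Higman. On infinite simple permutation groups. Publ. Math. Debrecen 3, 221--226, 1954.

\bibitem{LBMB1} A. Le Boudec, N. Matte Bon. Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms. Ann. Sci. \'Ec. Norm. Sup\'er. (4) 51, no. 3, 557--602, 2018.

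\bibitem{LBMB2} A. Le Boudec, N. Matte Bon. A commutator lemma for confined subgroups and applications to groups acting on rooted trees. Trans. Amer. Math. Soc. 376, 2023. arXiv:2006.08677.

\bibitem{MB} N. Matte Bon. Rigidity properties of full groups of pseudogroups over the Cantor set. arXiv:1801.10133.

\bibitem{Neu} B. H. Neumann. Groups covered by permutable subsets. J. London Math. Soc. 29, 236--248, 1954.

\bibitem{Sav} D. Savchuk. Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set. Geom. Dedicata 175, 355--372, 2015.

\end{thebibliography}
\end{document}
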